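# Implications of See-Saw Thresholds for Leptogenesis and for Testing Model Predictions: Exact Relations and Two-Sided Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-loop running of lepton mixing through the see-saw thresholds is related to the parameters of leptogenesis. An upper bound on the running is derived for arbitrary neutrino Yukawa couplings, in the SM and in the MSSM. For small Yukawa couplings in the SM, the see-saw is reconstructed from the mass matrices at low and high energy. With two right-handed neutrinos, the running is obtained in closed form and is bounded from below by the decay asymmetries.

## 1. Introduction

A mass model fixes the lepton mixing at a high scale $M_\mathrm{U}$, leptogenesis probes the mass $M_1$ of the lightest right-handed neutrino, and experiments operate near or below $M_\mathrm{EW}$. Renormalization group (RG) running connects these scales. Ref. [1] discussed its effects on leptogenesis and on the mixing angles separately. For the angles it gave conservative estimates, based on the running below the see-saw scales [2], and left the remainder as model dependent.

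This remainder has since been studied with approximate RG equations (RGEs) for the angles [3], with first-order threshold formulae [4], in specific models [5] and by parameter scans [6]. Here we bound it from above in any type I see-saw model (Result 4). We also show that in the SM it is tied to leptogenesis (Results 1–3). In the minimal see-saw this yields a lower bound, which can exceed the conservative estimate by two orders of magnitude.

We work at one loop with tree-level matching. Let $t=\ln\mu/16\pi^2$ and $v=174$ GeV. For $n$ right-handed neutrinos with masses $M_1<\dots<M_n$ and Yukawa columns $y_i$, define $w_i=v\,y_i/\sqrt{M_i}$. The washout parameters are $\tilde m_i=|w_i|^2$. The light mass matrix is $m=\kappa+D$, where $\kappa$ is the effective operator and $D=\sum_{M_i<\mu}w_iw_i^T$. The RGEs are [3,7]

$$\dot m=\alpha m+Pm+mP^T-\gamma D,\qquad P=C_eY_eY_e^\dagger+C_\nu Y_\nu Y_\nu^\dagger, \tag{1}$$

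$$\dot Y_e=(\alpha_e+B_eY_eY_e^\dagger+B_\nu Y_\nu Y_\nu^\dagger)\,Y_e , \tag{2}$$

with flavour-blind $\alpha$ and $\alpha_e$.

- In the MSSM, $C_e=C_\nu=B_\nu=1$ and $\gamma=0$.
- In the SM, $C_e=B_\nu=-3/2$, $C_\nu=1/2$ and $\gamma=4\lambda+\frac32(g_2^2+g_Y^2)$, for the quartic term $\lambda(H^\dagger H)^2$. At the see-saw scales, $\gamma\simeq0.7$.

The columns $u_j$ of the mixing matrix $U$ satisfy $m\bar u_j=m_ju_j$. We call such vectors mass eigenvectors.

## 2. Implications for Leptogenesis

In this section we consider the SM in the *small-Yukawa limit*, where the flavour-dependent Yukawa terms in the RGEs are dropped. Their effect is treated in Sec. 3.1. In this limit $w_iw_i^T$ runs with $\alpha$ below $M_i$ and with $\alpha-\gamma$ above it [4]. Normalizing all $w_i$ at $M_1$ and removing a common factor, the mass matrices at $M_1$ and $M_\mathrm{U}$ are

$$m=\sum_i w_iw_i^T,\qquad m_\mathrm{U}=\sum_i c_i\,w_iw_i^T,\qquad c_i=\exp\Big(-\int_{M_i}^{M_n}\gamma\,dt\Big). \tag{3}$$

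The $c_i$ differ by about 1% per decade in $M_i$. For $M_1\ll M_2$, the flavoured decay asymmetries are [8]

$$\varepsilon_{1\alpha}=\pm\frac{3M_1}{16\pi v^2\,\tilde m_1}\,\mathrm{Im}\,(w_1w_1^Tm^\dagger)_{\alpha\alpha},\qquad \varepsilon_1=\sum_\alpha\varepsilon_{1\alpha}. \tag{4}$$

The overall sign is a convention.

### 2.1 Reconstruction of the Decay Asymmetries from the Running

**Result 1.** *Let $n=3$, let $m$ be invertible, and let the $c_i$ be distinct.*

*(a) A symmetric matrix $m_\mathrm{U}$ arises from $m$ for some $Y_\nu$ if and only if $m_\mathrm{U}m^{-1}$ has the eigenvalues $c_1,c_2,c_3$. The columns of $Y_\nu$ are then unique up to signs, and*

$$w_iw_i^T=\Pi_im,\qquad \Pi_i=\prod_{j\ne i}\frac{m_\mathrm{U}m^{-1}-c_j}{c_i-c_j}, \tag{5}$$

$$\varepsilon_{1\alpha}=\pm\frac{3M_1}{16\pi v^2}\,\frac{\mathrm{Im}\,(\Pi_1mm^\dagger)_{\alpha\alpha}}{\|\Pi_1m\|}. \tag{6}$$

*(b) Let $V$ be any unitary matrix for which no principal minor of $\Lambda=V^Tm^{-1}V$ vanishes. Then exactly six complex diagonal matrices $d$, counted with multiplicity, make $m_\mathrm{U}=VdV^T$ satisfy (a).*

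To prove (a), set $W=(w_1,w_2,w_3)$. Eq. (3) gives $m_\mathrm{U}m^{-1}=W\,\mathrm{diag}(c_i)\,W^{-1}$, which implies the condition and Eq. (5). Conversely, if the condition holds, the $\Pi_i$ are rank-one spectral projectors. Any polynomial in $m_\mathrm{U}m^{-1}$, multiplied by $m$ from the right, is symmetric. Hence $\Pi_im$ is symmetric of rank one and equals $w_iw_i^T$ for some $w_i$. The identities $\sum_i\Pi_i=1$ and $\sum_ic_i\Pi_i=m_\mathrm{U}m^{-1}$ then give Eq. (3), and Eq. (6) follows from Eq. (4).

For (b), $m_\mathrm{U}m^{-1}$ is similar to $d\Lambda$, so we meet the multiplicative inverse eigenvalue problem solved by Friedland [9]. With $\Lambda_I$ denoting the principal minors, the conditions are

$$\sum_{|I|=k}\Lambda_I\prod_{j\in I}d_j=\sum_{|I|=k}\prod_{j\in I}c_j,\qquad k=1,2,3. \tag{7}$$

The left-hand sides have no common nontrivial zero: if exactly $k$ of the $d_j$ are nonzero, the $k$-th one is a single nonzero term. There is thus no solution at infinity, and Bézout's theorem gives $1\cdot2\cdot3$ solutions.

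The hypothesis of (b) holds at $V=U$, and hence for generic $V$ by analyticity. Ref. [4] found numerically that particular patterns can be turned into the observed mixing when the light neutrinos are nearly degenerate. Result 1 shows that generic high-energy eigenvectors can be reached for any nonzero light masses, and that they fix the decay asymmetries up to a sixfold ambiguity. It does not prescribe which column of $V$ belongs to the heaviest state. For two right-handed neutrinos we settle this in Sec. 3.2.

### 2.2 Exact Running in the Minimal See-Saw

For $n=2$ one neutrino is massless, and its eigenvector $u_0$ does not run. The massive states, with $m_-<m_+$ at $M_1$, are rotated into each other. Let $\Theta$ be the angle between the heavier eigenvectors of $m$ and $m_\mathrm{U}$.

We use units with $m_-m_+=1$ and write $m_\pm=e^{\pm\rho}$ and $c_1=e^{-2\sigma}$. In the basis $(u_-,u_+)$, the parametrization of Ref. [10] reads

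$$w_1=(e^{-\rho/2}\cos z,\;e^{\rho/2}\sin z),\qquad w_2=(-e^{-\rho/2}\sin z,\;e^{\rho/2}\cos z).$$

With $2z=\varphi+i\psi$, the inner products are

$$\begin{aligned}x_{1,2}&\equiv|w_{1,2}|^2=\cosh\rho\cosh\psi\mp\sinh\rho\cos\varphi,\\ g&\equiv w_1^\dagger w_2=\sinh\rho\sin\varphi-i\cosh\rho\sinh\psi .\end{aligned} \tag{8}$$

They obey $x_1x_2=1+|g|^2$, and $x_1=\tilde m_1/\sqrt{m_-m_+}$ in ordinary units. The matrix $m'=e^\sigma m_\mathrm{U}$ has unit determinant, and we denote its masses by $e^{\pm\rho'}$, with $\rho'>0$.

**Result 2.** *To all orders in $\sigma$,*

$$\sin^22\Theta=\sinh^2\!\sigma\;(p^2+q^2+p^2q^2),\qquad p=\frac{\mathrm{Re}\,g}{\sinh\rho\,\sinh\rho'},\qquad q=\frac{\mathrm{Im}\,g}{\cosh\rho\,\cosh\rho'} . \tag{9}$$

The matrix $m'$ is built from $e^{-\sigma/2}w_1$ and $e^{\sigma/2}w_2$. This rescaling leaves $g$ unchanged. Eq. (8) holds for the rescaled vectors as well, with primed parameters, because inner products do not depend on the basis. Writing $S_\pm=\frac12(e^\sigma x_2\pm e^{-\sigma}x_1)$, we therefore have

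$$S_+^2=\cosh^2\rho'+(\mathrm{Im}\,g)^2,\qquad S_-^2=\sinh^2\rho'-(\mathrm{Re}\,g)^2 , \tag{10}$$

which determines $\rho'$. The entries of $m'$ are

$$m'_{\pm\pm}=e^{\pm\rho}(\cosh\sigma\pm\sinh\sigma\cos2z),\qquad m'_{-+}=-\sinh\sigma\sin2z .$$

Using $\sin2z\cos2\bar z=\sin\varphi\cos\varphi+i\sinh\psi\cosh\psi$, we find

$$(m'm'^\dagger)_{-+}=-2\sinh\sigma\,(S_+\sin\varphi+iS_-\sinh\psi). \tag{11}$$

The eigenvalues of $m'm'^\dagger$ differ by $2\sinh2\rho'$, so $\sin2\Theta=|(m'm'^\dagger)_{-+}|/\sinh2\rho'$. Inserting Eqs. (8) and (10) gives

$$\frac{\sin^22\Theta}{\sinh^2\sigma}=p^2+q^2+\frac{(\mathrm{Re}\,g\;\mathrm{Im}\,g)^2}{\sinh^2\rho'\cosh^2\rho'}\Big(\frac1{\sinh^2\rho}-\frac1{\cosh^2\rho}\Big).$$

The last term equals $p^2q^2$, which proves Eq. (9).

At first order in $\sigma$ this agrees with Ref. [4]. For an inverted ordering, however, the expansion parameter $\sigma/\rho$ is of order one, and the exact form is needed.

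The rotation cannot be hidden in unphysical or Majorana phases. Let $f_\alpha=|U_{\alpha0}|^2$, let $J$ be the Jarlskog invariant, and let $\Delta$ denote the change between the two scales. Then

$$4f_ef_\mu f_\tau\sin^2\Theta=4(\Delta J)^2+\sum_{(\alpha\beta\gamma)\ \mathrm{cyclic}}(f_\alpha-f_\beta f_\gamma)\big(\Delta|U_{\alpha+}|^2\big)^2 . \tag{12}$$

To see this, project the flavour states onto the massive plane and form their Bloch vectors $n_\alpha$. Unitarity gives

$$\sum_\alpha n_\alpha=0,\qquad |n_\alpha|=1-f_\alpha,\qquad n_\alpha\cdot n_\beta=f_\alpha f_\beta-f_\gamma,\qquad |n_e\times n_\mu|^2=4f_ef_\mu f_\tau .$$

The unit Bloch vector $b$ of $u_+$ satisfies $b\cdot n_\alpha=2|U_{\alpha+}|^2-|n_\alpha|$ and $b\cdot(n_e\times n_\mu)=\pm4J$, and it changes by $|\Delta b|=2\sin\Theta$. Eq. (12) is the decomposition of $|\Delta b|^2$ along $n_e\times n_\mu$ and perpendicular to it. Thus $\Theta$ is a function of the oscillation parameters alone.

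### 2.3 Lower Bounds on the Running from the Decay Asymmetries

If every $w_i$ is parallel to a mass eigenvector, the decay asymmetries vanish [11], and $Y_\nu$ does not rotate the mixing [12]. For $n=2$ we can show how much rotation a given asymmetry requires. Define

$$\varepsilon_0=\frac{3M_1\sqrt{m_-m_+}}{16\pi v^2},\qquad \sinh\bar\rho=e^\sigma\sinh\rho+x_1\sinh\sigma .$$

**Result 3.** *In the minimal see-saw,*

$$\sin2\Theta\ \ge\ \sinh\sigma\,\sqrt{Q(Q+2)},\qquad Q=\frac{2x_1\,|\varepsilon_1|/\varepsilon_0}{\sinh2\rho\,\sinh2\bar\rho}, \tag{13}$$

$$\sin2\Theta\ \ge\ \frac{x_1\sinh\sigma\,\sum_\alpha|\varepsilon_{1\alpha}|/\varepsilon_0}{\cosh\rho\cosh\bar\rho\;\max(1,\,2\sinh\rho\sinh\bar\rho)} . \tag{14}$$

The right-hand sides contain only the masses, the washout parameter and the decay asymmetries. The second bound also covers flavoured leptogenesis with $\varepsilon_1=0$.

We first prove both bounds with $\rho'$ in place of $\bar\rho$. By Eq. (4),

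$$\varepsilon_{1\alpha}=\pm\frac{\varepsilon_0}{x_1}\,N_{\alpha\alpha},\qquad N=\frac{g\,w_2w_1^\dagger-\bar g\,w_1w_2^\dagger}{2i}.$$

On the massive plane, the Hermitian matrix $N$ has trace $\mathrm{Im}(g^2)$ and determinant $-|g|^2/4$. The trace gives $Q=|pq|$. Eq. (13) then follows from Eq. (9) and $p^2+q^2\ge2|pq|$, with equality at $|p|=|q|$.

The sum $\sum_\alpha|N_{\alpha\alpha}|$ is at most the sum of the absolute eigenvalues of $N$, which is $[\,|g|^2+4(\mathrm{Re}\,g\,\mathrm{Im}\,g)^2]^{1/2}$. On the other hand,

$$p^2+q^2+p^2q^2\ \ge\ \frac{|g|^2+(\mathrm{Re}\,g\,\mathrm{Im}\,g)^2/(\sinh\rho\sinh\rho')^2}{\cosh^2\rho\,\cosh^2\rho'} .$$

Comparing the two expressions gives Eq. (14).

Finally, $S_-=e^\sigma\sinh\rho\cos\varphi+x_1\sinh\sigma$. Eq. (10) and the triangle inequality then imply $\rho'\le\bar\rho$. Both bounds decrease with $\rho'$, so they remain valid with $\bar\rho$.

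The table shows two examples, using the mass splittings quoted in Ref. [13]. In both, $|\varepsilon_1|$ is half of its upper bound $2\varepsilon_0\sinh\rho$, the two-neutrino version of the Davidson–Ibarra bound [14]. Two values of $\Theta$ are compatible with the given $x_1$ and $\varepsilon_1$. The last column is the largest rotation that $y_\tau$ alone can produce.

| Ordering | $\rho$ | $\sigma$ ($M_2/M_1$) | $x_1$ | Bound (13) on $\Theta$ | Exact $\Theta$ | $y_\tau$ alone |
|---|---|---|---|---|---|---|
| normal | 0.876 | 0.010 (100) | 1.0 | $0.21^\circ$ | $0.23^\circ$ or $0.27^\circ$ | $\simeq0.001^\circ$ |
| inverted | 0.0077 | 0.005 (10) | 1.2 | $6.4^\circ$ | $14^\circ$ or $23^\circ$ | $\simeq0.1^\circ$ |

Results 2 and 3 also hold for $n=3$ if one of the heavier $w_i$ is parallel to a mass eigenvector, with $\sigma$ referring to the remaining pair. This case shows that no lower bound independent of $m_1$ exists for general $n=3$. Take the pair to involve $m_1$ and $m_3$, and let $m_1\to0$ at fixed $z$ with $\sin\varphi\sinh\psi\neq0$. Then $p,q\to0$, while $\varepsilon_1$ stays nonzero.

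## 3. Implications for Testing Model Predictions

### 3.1 An Upper Bound Including All Thresholds

We now return to the full Eqs. (1) and (2), for any $n$ and any $Y_\nu$. Let $P_{\max}$ and $P_{\min}$ be the extreme eigenvalues of $P$. The common scaling of the masses, which enhances the decay asymmetries [1,2], is

$$Z(t)=\exp\int_{M_\mathrm{EW}}^{\mu}(\alpha+P_{\max}+P_{\min})\,dt .$$

Three integrals control the mixing:

$$\eta=\int_{M_1}^{M_n}|\gamma|\sum_{M_i<\mu}\frac{\tilde m_i(t)}{Z(t)}\,dt,\qquad L=\int(P_{\max}-P_{\min})\,dt,\qquad \chi=\tfrac23\,r_e|B_\nu|\int\mathrm{Tr}\,Y_\nu Y_\nu^\dagger\,dt .$$

The last two extend from $M_\mathrm{EW}$ to $M_\mathrm{U}$. Here $r_e\simeq1.01$ is the largest value of $(y_\alpha^2+y_\beta^2)/|y_\alpha^2-y_\beta^2|$ for two different charged leptons. From the *low-energy* masses we form

$$\rho_k=\min_{j\ne k}\tfrac12\Big|\ln\frac{m_j}{m_k}\Big|,\qquad \Delta_k=\min_{j\ne k}\big[e^{-L}\max(m_j,m_k)-e^{L}\min(m_j,m_k)\big].$$

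**Result 4.** *If $L<\rho_k$ and $e^L\eta<\Delta_k$, then, for a suitable choice of flavour phases, the angle between the $k$-th columns of $U(M_\mathrm{U})$ and $U(M_\mathrm{EW})$ obeys*

$$\Theta_k\ \le\ \frac12\ln\frac{\sinh\rho_k}{\sinh(\rho_k-L)}+\frac12\arcsin\frac{e^L\eta}{\Delta_k}+\chi . \tag{15}$$

For $m_k=0$ the first term is $L/2$.

Above $M_n$ we have $D=m$, so there $\gamma$ can be absorbed into $\alpha$. Let $A$ solve $\dot A=[P-\frac12(P_{\max}+P_{\min})]A$ with $A(M_\mathrm{EW})=1$. Integrating Eq. (1) gives

$$\frac{m(M_\mathrm{U})}{Z(M_\mathrm{U})}=\hat m-E,\qquad \hat m=A\,m(M_\mathrm{EW})A^T,\qquad E=\int_{M_1}^{M_n}\frac{\gamma}{Z}\,RDR^T\,dt ,$$

where $A=A(M_\mathrm{U})$ in $\hat m$ and $R=A(M_\mathrm{U})A(t)^{-1}$. The singular values of $A$ and $R$ lie between $e^{-L/2}$ and $e^{L/2}$. Hence the sum $\|E\|_1$ of the singular values of $E$ is at most $e^L\eta$. The masses of $\hat m$ lie within factors $e^{\pm L}$ of the $m_j$, so its $k$-th mass is separated from the others by at least $\Delta_k$. We bound the rotation in three steps and add the angles.

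*Step 1: from $m(M_\mathrm{EW})$ to $\hat m$.* Along the flow $A(t)\,m\,A(t)^T$, perturbation theory for $mm^\dagger$ gives

$$|u_j^\dagger\dot u_k|=\frac{|(m_j^2+m_k^2)P_{jk}+2m_jm_k\bar P_{jk}|}{|m_j^2-m_k^2|}\le\frac{m_j+m_k}{|m_j-m_k|}\,|P_{jk}| .$$

The mass ratio on the right is at most $\coth(\rho_k-L(t))$, where $L(t)$ is the part of $L$ accumulated so far. Moreover, $\sum_{j\ne k}|P_{jk}|^2\le\frac14(P_{\max}-P_{\min})^2$. The rotation is thus at most $\frac12\int_0^L\coth(\rho_k-l)\,dl$, which is the first term of Eq. (15).

*Step 2: from $\hat m$ to $\hat m-E$.* We adapt the reflection argument for the $\sin2\theta$ theorem of Davis and Kahan [15]. Let $u_j$ and $\hat m_j$ now refer to $\hat m$. Let $u'$ be any normalized mass eigenvector of $\hat m-E$, at an angle $\theta$ to $u_k$. The reflection $K=1-2u'u'^\dagger$ satisfies $K(\hat m-E)K^T=\hat m-E$, so

$$F\equiv\hat m-K\hat mK^T=E-KEK^T .$$

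Write $E=\sum_ie_ie_i^T$ with $\sum_i|e_i|^2=\|E\|_1$. Split $e_i=a_i+b_i$ into parts parallel and orthogonal to $u'$. Then $F=2\sum_i(a_ib_i^T+b_ia_i^T)$, and

$$\|F\|\le\sum_i2|a_i||b_i|\le\|E\|_1 .$$

The vector $h=Ku_k$ satisfies $\hat m\bar h-\hat m_kh=F\bar h$. Its components $h_j=u_j^\dagger h$ obey $|\hat m_j\bar h_j-\hat m_kh_j|\ge\Delta_k|h_j|$ for $j\ne k$, and $h_k=-\cos2\theta$. Summing over $j\neq k$ gives $\Delta_k\sin2\theta\le\|E\|_1$.

Consequently, no mass eigenvector has $\theta_*<\theta<\pi/2-\theta_*$, where $\theta_*$ is the second term of Eq. (15). Now switch on $E$ continuously. The eigenvector starting at $u_k$ cannot cross the excluded range while its mass is nondegenerate. Nor can its mass become degenerate. At the first such point it would have an orthogonal partner with $\theta\ge\pi/2-\theta_*$, and their real linear combinations would be mass eigenvectors inside the excluded range. The rotation is therefore at most $\theta_*$.

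*Step 3: the charged leptons.* By Eq. (2), the eigenbasis of $Y_eY_e^\dagger$ rotates with the anti-Hermitian generator

$$T_{\alpha\beta}=B_\nu(Y_\nu Y_\nu^\dagger)_{\alpha\beta}\,\frac{y_\alpha^2+y_\beta^2}{y_\beta^2-y_\alpha^2},\qquad T_{\alpha\alpha}=0 .$$

Since $T$ is traceless and $3\times3$, $\|T\|^2\le\frac23\sum_{\alpha\beta}|T_{\alpha\beta}|^2$. Positivity gives $\sum_{\alpha\ne\beta}|(Y_\nu Y_\nu^\dagger)_{\alpha\beta}|^2\le\frac23(\mathrm{Tr}\,Y_\nu Y_\nu^\dagger)^2$. Hence $\int\|T\|\,dt\le\chi$, which completes the proof.

In the small-Yukawa limit, Result 4 involves only the masses and the washout parameters:

$$\sin2\Theta_k\ \le\ \frac{\sum_{i<n}(1-c_i)\,\tilde m_i/Z(M_1)}{\min_{j\ne k}|m_j-m_k|} . \tag{16}$$

This bound is sharp. Take $n=2$, a normal ordering, $k=3$ and real $z$. The traceless parts of $m$ and $(1-c_1)w_1w_1^T$ are then plane vectors, of lengths $(m_+-m_-)/2$ and $(1-c_1)\tilde m_1/2$. As $z$ goes from $0$ to $\pi/2$, they turn from antiparallel to parallel. The second is the shorter one, so at some $z$ it is perpendicular to their difference. At that point Eq. (16) is an equality.

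The same steps control the corrections to Results 2 and 3. Between $M_1$ and $M_2$, the complete SM RGEs [7] give

$$\dot w_1=\big[\tfrac12(\alpha-\gamma)+P\big]w_1-\frac{3M_1}{v^2}\,\kappa\,\bar w_1 .$$

Let $\dot A_1=(\alpha/2+P)A_1$ with $A_1(M_1)=1$, and set $\omega=e^{\frac12\int\gamma\,dt}A_1^{-1}w_1$. Then $|\dot\omega|\le3e^L(M_1\|\kappa\|/v^2)\,|\omega|$. By Grönwall's inequality, $\omega$ changes by at most the fraction $e^\zeta-1$, where $\zeta=3e^L\int_{M_1}^{M_2}(M_1\|\kappa\|/v^2)\,dt$. Integrating Eq. (1) yields

$$m(M_2)=A_1(m_\mathrm{U}+E')A_1^T,\qquad\|E'\|_1\le(1-c_1)\,\tilde m_1\,(e^{2\zeta}-1), \tag{17}$$

with $m_\mathrm{U}$ from Eq. (3). Step 2 bounds the effect of $E'$. Steps 1 and 3 bound that of $A_1$ and of the running above $M_2$.

In the first row of the table, with $M_1=10^{11}$ GeV and $M_\mathrm{U}=10^{16}$ GeV, these corrections amount to at most about $0.1^\circ$. In the second row, with $M_1=3\times10^{13}$ GeV, they amount to at most about $3^\circ$ up to $M_2$. In that example $y_2$ is of order one, so the table refers to the scale $M_2$ only.

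### 3.2 Radiative Generation of $\theta_{13}$

Radiative generation of $\theta_{13}$ has been bounded below the see-saw scales [16] and studied above them in examples [17]. Since $|\Delta\theta_{13}|\le\Theta_3$, Result 4 covers the whole range. Obtaining the measured $\theta_{13}=0.150$ from zero requires $\Theta_3\ge0.150$.

Consider a normal ordering with negligible $m_1$, so that $\rho_3=0.876$. In the MSSM, define $I_\tau=\int y_\tau^2\,dt$ and $I_\nu=\int\mathrm{Tr}\,Y_\nu Y_\nu^\dagger\,dt$. Then $\eta=0$, $L\le I_\tau+I_\nu$ and $\chi\le0.68\,I_\nu$. For $I_\tau+I_\nu\le0.1$, Eq. (15) gives $\Theta_3\le0.142$. No choice of textures, phases or thresholds can then produce the measured angle.

In the SM with small Yukawa couplings, Eq. (16) requires

$$\sum_{i<n}(1-c_i)\,\frac{\tilde m_i}{Z(M_1)}\ge0.012\ \text{eV}.$$

For $M_n/M_1\le10^5$ we have $1-c_i\lesssim0.05$, and so $\sum_{i<n}\tilde m_i/Z\gtrsim0.24$ eV. In the minimal see-saw this is a condition on $\tilde m_1$ alone, and it places leptogenesis deep in the strong washout regime.

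At this price the angle can indeed be generated. Let $V\in SU(2)$ rotate the massive plane by an angle $\Theta$ with $\tan\Theta<e^{-\rho}$, with arbitrary phase. The diagonal entries of $\Lambda=V^Tm^{-1}V$ then do not vanish, and

$$|\Lambda_{--}|^2-|\Lambda_{++}|^2=2\sinh2\rho\,\cos2\Theta>0 .$$

By the argument for Result 1(a), $m'=VdV^T$ is realized if $d_-d_+=1$ and $d_-\Lambda_{--}+d_+\Lambda_{++}=2\cosh\sigma$. The two terms of this sum are the roots of a quadratic equation. Assigning the root of larger modulus to $d_+\Lambda_{++}$ gives $|d_+|>|d_-|$, so the mass ordering is preserved.

For a normal ordering this covers all $\Theta<22^\circ$. In particular, exact tri-bimaximal mixing at $M_\mathrm{U}$ can run to the trimaximal pattern TM1 [13] with the measured $\sin\theta_{13}=\sin\Theta/\sqrt3$, where $\Theta\simeq15^\circ$. Such models need a cancellation between $w_1w_1^T$ and $w_2w_2^T$, for which we offer no symmetry reason.

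### 3.3 Modification of Relations for $\theta_{12}$

Relations such as $\theta_{12}+\theta_C=\pi/4$ receive RG corrections [18], which matter at the precision of JUNO [13]. In general, the change of $\arccos(\cos\theta_{12}\cos\theta_{13})$ is at most $\Theta_1$, which is bounded by Eq. (15).

In the minimal see-saw with small Yukawa couplings, the outcome depends on the mass ordering. For a normal ordering, $\cos\theta_{12}\cos\theta_{13}$ is invariant. For an inverted ordering, $\theta_{13}$ and $\theta_{23}$ are invariant, and by Eq. (12) the entire rotation appears in $\theta_{12}$ and the Dirac phase. A sizable decay asymmetry then forces at least one of these to change by degrees between $M_1$ and $M_2$.

### 3.4 Corrections to Maximal Mixing $\theta_{23}$

The angles $\theta_{13}$ and $\theta_{23}$ are spherical coordinates of the vector $(|U_{e3}|,|U_{\mu3}|,|U_{\tau3}|)$. Taking moduli cannot increase the angle between two vectors. With a prime denoting the value at $M_\mathrm{U}$, we thus have

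$$\sin^2\frac{\Delta\theta_{13}}2+\cos\theta_{13}\cos\theta_{13}'\,\sin^2\frac{\Delta\theta_{23}}2\ \le\ \sin^2\frac{\Theta_3}2 . \tag{18}$$

This complements the estimate of Ref. [1], which omits $Y_\nu$, by a bound that includes it. For example, take the MSSM with a normal hierarchy, $I_\tau\le0.01$ and $I_\nu\le0.025$. The latter allows one coupling of order unity over four e-folds. Eq. (15) gives $\Theta_3\le0.043$, so maximal mixing at $M_\mathrm{U}$ implies $|\sin^2\theta_{23}-\frac12|\le0.044$ at low energy, for any texture and any phases.

## 4. Summary and Conclusions

The model dependence of the running above and between the see-saw scales can be bounded. At one loop, the change of the mixing angles is limited by the low-energy masses, two Yukawa integrals and the washout parameters. The bound holds in the SM and the MSSM, and its threshold term is sharp.

In the SM with small Yukawa couplings, the mass matrices at low and high energy determine the decay asymmetries. Generic high-energy eigenvectors are reached by six see-saw models, so testing a predicted pattern requires information on the washout parameters.

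With two hierarchical right-handed neutrinos, any decay asymmetry forces the oscillation parameters to run. In our examples the rotation is at least $0.2^\circ$ for a normal ordering and several degrees for an inverted one. With three right-handed neutrinos the upper bound persists, while a lower bound independent of the lightest neutrino mass does not exist.

## References

1. S. Antusch, *Implications of Running Neutrino Parameters for Leptogenesis and for Testing Model Predictions*, arXiv preprint (September 2004).
2. S. Antusch, J. Kersten, M. Lindner and M. Ratz, Nucl. Phys. B **674**, 401 (2003).
3. S. Antusch, J. Kersten, M. Lindner, M. Ratz and M. A. Schmidt, hep-ph/0501272.
4. J. Bergström, T. Ohlsson and H. Zhang, arXiv:1009.2762.
5. S. F. King, J. Zhang and S. Zhou, arXiv:1609.09402.
6. D. Aristizabal Sierra and C. E. Yaguna, arXiv:1106.3587; see also G. Miele, S. Morisi, E. Peinado and K. Qamar, arXiv:2604.06345.
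7. D. Zhang, arXiv:2405.18017.
8. L. Covi, E. Roulet and F. Vissani, Phys. Lett. B **384**, 169 (1996); S. Davidson, E. Nardi and Y. Nir, Phys. Rept. **466**, 105 (2008).
9. S. Friedland, Linear Algebra Appl. **12**, 127 (1975).
10. J. A. Casas and A. Ibarra, Nucl. Phys. B **618**, 171 (2001).
11. S. Choubey, S. F. King and M. Mitra, arXiv:1004.3756.
12. Y. Lin, L. Merlo and A. Paris, arXiv:0911.3037.
13. D. Zhang, arXiv:2511.15654.
14. S. Davidson and A. Ibarra, Phys. Lett. B **535**, 25 (2002); for two right-handed neutrinos see S. Dutta, arXiv:2609.20033, and references therein.
15. C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).
16. A. Dighe, S. Goswami and S. Ray, arXiv:0810.5680.
17. J.-w. Mei and Z.-z. Xing, hep-ph/0404081.
18. H. Minakata and A. Yu. Smirnov, Phys. Rev. D **70**, 073009 (2004).
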